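# Pushdown Automata and Propositional Signals in Strong Bisimulation Semantics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baeten, Carissimo and Luttik proposed a process-theoretic version of the equivalence of pushdown automata and context-free grammars, in which a grammar is a guarded recursive specification with sequencing, signals and conditions. Costa Martins recently found that the proof overlooks a need for internal steps, and obtained a correspondence modulo branching bisimilarity for a revised calculus.

We prove that the original calculus does correspond to pushdown automata modulo strong bisimilarity, and we determine the exact cost of both translations. For $k\ge2$, $k$ propositional variables suffice for all automata with at most $\binom{2^k-2}{2^{k-1}-1}+1$ states. Every specification with $k$ variables has an automaton with $2^{2^k}$ states. Neither number can be improved. For an individual automaton, the least number of variables or states that its process needs cannot be computed, or even approximated.

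## 1. Introduction

Automata theory describes a machine by the language it accepts. For a machine that interacts with its environment this is too coarse, since a language does not record when choices are made. A line of work by Baeten, Luttik and their co-authors therefore revisits the classical theorems, with process graphs modulo bisimilarity in the place of languages.

One of these theorems is the equivalence of pushdown automata and context-free grammars. Baeten, Carissimo and Luttik [BCL23] showed that actions, choice, sequencing and guarded recursion cannot define all pushdown processes: the first component of a sequencing cannot tell the second in which state it ended. They added the signals and conditions of [BB97]. Their main theorem states that the resulting specifications define exactly the pushdown processes, modulo strong bisimilarity, when every action resets the propositional variables. Their translation of an automaton uses one variable for each state. For the converse they appeal to a construction that yields two states.

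The calculus was simplified in [BL24]. Costa Martins [CM26] then observed that the correspondence proofs overlook a need for internal steps. He repaired the theorem for a third calculus, TSVP, at the price of weakening strong bisimilarity to branching bisimilarity. He also argued informally that the classical techniques cannot give a strong correspondence.

In this paper we return to the calculus of [BCL23] and prove the strong correspondence, with optimal bounds in both directions. Put

$$N(0)=0,\qquad N(1)=1,\qquad N(k)=\binom{2^k-2}{2^{k-1}-1}+1\quad(k\ge2).$$

Every automaton with at most $N(k)$ states has a specification with $k$ variables, and some automaton with $N(k)+1$ states has none (Theorems 4.2 and 5.2). Every specification with $k$ variables has an automaton with $2^{2^k}$ states, and some specification has no smaller one (Theorems 4.3 and 5.3). The first values are as follows.

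| $k$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $N(k)$ | 0 | 1 | 3 | 21 | 3433 | 155117521 |
| $2^{2^k}$ | 2 | 4 | 16 | 256 | 65536 | 4294967296 |

So $n$ states cost $\log_2\log_2 n+O(1)$ variables instead of $n$. We also show that the reset assumption cannot be dropped. The same example proves that a strong correspondence is impossible for TSVP.

These bounds concern the worst case, and one would prefer the best translation of each given automaton. We prove that it cannot be found. For every $r$, it is undecidable whether a pushdown process needs at most five states or at least $r$, even if one of the two is promised (Theorem 7.5). In contrast, bisimilarity of pushdown automata is decidable [Sén05], and so is bisimilarity to some finite process graph [Jan20].

For deterministic languages, a hierarchy by number of states goes back to Harrison and Havel [HH73]. Our undecidability proof builds on ideas from reset nets and from lower bounds for bisimilarity, which we credit in Section 7.

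## 2. Preliminaries

**Definition 2.1.** A *process graph* has a set of states, transitions $p\xrightarrow{a}p'$ labelled by a finite set of actions, a root, and a set of *accepting* states. A symmetric relation $R$ on states is a *bisimulation* if, whenever $p\mathrel Rq$:

1. every transition $p\xrightarrow ap'$ is matched by a transition $q\xrightarrow aq'$ with $p'\mathrel Rq'$;
2. if $p$ is accepting, then so is $q$.

We write $p\sim q$ if some bisimulation relates $p$ and $q$. Two graphs are *bisimilar*, or have the same *process*, if their roots are bisimilar.

The action $\tau$ receives no special treatment in this paper.

**Definition 2.2.** A *pushdown automaton* has a finite set of states, an initial state $\uparrow$, a set of final states, and a finite data alphabet $\mathcal D$. It has finitely many transitions $s\xrightarrow{a[d/x]}t$, with $d\in\mathcal D\cup\{\epsilon\}$ and $x\in\mathcal D^*$.

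The states of its process graph are the *configurations* $(s,y)$ with $y\in\mathcal D^*$, and the root is $(\uparrow,\epsilon)$. A transition with $d\in\mathcal D$ gives $(s,dy)\xrightarrow a(t,xy)$ for all $y$. A transition with $d=\epsilon$ gives $(s,\epsilon)\xrightarrow a(t,x)$. A configuration $(s,y)$ is accepting if $s$ is final.

## 3. Signals and conditions

Fix $k\ge0$ propositional variables. Let $V$ be the set of their $2^k$ valuations, and let $\top\in V$ make all variables true. We identify a proposition $\phi$ with the set of valuations that satisfy it. Process expressions are given by

$$p::=\mathbf 0\mid\mathbf 1\mid a.p\mid p+p\mid p;p\mid \mathit{NA}(p)\mid \phi:\to p\mid \phi\blacktriangle p\mid X .$$

Here $\phi:\to p$ is a condition, $\phi\blacktriangle p$ emits the signal $\phi$, and $X$ is an identifier. A *specification* gives a defining equation for each of finitely many identifiers, one of which is initial. It is always *guarded*: on a right-hand side, identifiers occur only within the scope of an action prefix.

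We use the operational rules of [BCL23, Section 7] with the *reset property*, which says that the valuation after an action is $\top$. It is convenient to write the rules as recursive definitions. The set $\mathrm{Con}(p)$ contains the valuations under which $p$ is consistent, and $\mathrm{Acc}(p)$ those under which it accepts. The set $T_v(p)$ contains the steps $(a,p')$ that $p$ can take under $v$.

| $p$ | $\mathrm{Con}(p)$ | $\mathrm{Acc}(p)$ | $T_v(p)$ |
|---|---|---|---|
| $\mathbf 0$ | $V$ | $\emptyset$ | $\emptyset$ |
| $\mathbf 1$ | $V$ | $V$ | $\emptyset$ |
| $a.q$ | $V$ | $\emptyset$ | $\{(a,q)\}$ if $\top\in\mathrm{Con}(q)$ |
| $q+r$ | $\mathrm{Con}(q)\cap\mathrm{Con}(r)$ | $(\mathrm{Acc}(q)\cup\mathrm{Acc}(r))\cap\mathrm{Con}(p)$ | $T_v(q)$ if $v\in\mathrm{Con}(r)$, together with $T_v(r)$ if $v\in\mathrm{Con}(q)$ |
| $\mathit{NA}(q)$ | $\mathrm{Con}(q)$ | $\emptyset$ | $T_v(q)$ |
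| $\phi:\to q$ | $\mathrm{Con}(q)$ | $\phi\cap\mathrm{Acc}(q)$ | $T_v(q)$ if $v\in\phi$ |
| $\phi\blacktriangle q$ | $\phi\cap\mathrm{Con}(q)$ | $\phi\cap\mathrm{Acc}(q)$ | $T_v(q)$ if $v\in\phi$ |

An entry whose side condition fails is empty. An identifier has the values of its right-hand side. Call $q$ *$v$-transparent* if $v\in\mathrm{Acc}(q)$ and $T_v(q)=\emptyset$. For sequencing,

$$\mathrm{Con}(q;r)=(\mathrm{Con}(q)\setminus\mathrm{Acc}(q))\cup(\mathrm{Acc}(q)\cap\mathrm{Con}(r)),\qquad \mathrm{Acc}(q;r)=\mathrm{Acc}(q)\cap\mathrm{Acc}(r),$$

$$T_v(q;r)=\begin{cases}T_v(r)&\text{if $q$ is $v$-transparent,}\\ \{(a,q';r)\mid (a,q')\in T_v(q),\ \top\in\mathrm{Con}(q';r)\}&\text{otherwise.}\end{cases}\tag{1}$$

By guardedness these recursions are well founded and every $T_v(p)$ is finite. By induction, $\mathrm{Acc}(p)\subseteq\mathrm{Con}(p)$, and $\top\in\mathrm{Con}(p')$ whenever $(a,p')\in T_v(p)$.

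**Definition 3.1** ([BCL23]). The root of the process graph of a specification is its initial identifier, which must be consistent under some valuation. There is a transition $p\xrightarrow ap'$ if $(a,p')\in T_v(p)$ for all $v\in\mathrm{Con}(p)$. A state $p$ is accepting if $\mathrm{Con}(p)\subseteq\mathrm{Acc}(p)$.

**Example 3.2.** Let $V=\{\top,v_1,v_2,v_3\}$ and $C_i=\{\top,v_i\}$. Then $(C_i\blacktriangle\mathbf 1);\sum_{j=1}^3C_j:\to a_j.\mathbf 0$ can perform $a_i$ and no other action. So two variables can pass three values along a sequencing. The smaller signal $\{\top\}$ would enable all three actions.

We now analyse how control passes along a sequencing. Fix a specification, and let $\mathcal Q$ be the finite set of its identifiers and subexpressions. We call these *letters*.

Every expression is uniquely of the form $(\cdots(q_0;q_1);\cdots);q_n$ with $q_0$ not a sequencing, and we write it as the word $q_0q_1\cdots q_n$. For an arbitrary word $\alpha=q_1\cdots q_n\in\mathcal Q^*$, we let $\mathrm{Con}(\alpha)$, $\mathrm{Acc}(\alpha)$ and $T_v(\alpha)$ be those of $(\cdots(\mathbf 1;q_1);\cdots);q_n$. The two conventions agree, because $\mathbf 1;q$ and $q$ have the same values.

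Targets of steps of letters are words over $\mathcal Q$, and hence so are all reachable states. Let $\mathcal R$ be the finite set of targets of steps of letters, under all valuations. Let $L\ge1$ bound their lengths. Induction on $\beta$ gives

$$\mathrm{Con}(\alpha\beta)=(\mathrm{Con}(\alpha)\setminus\mathrm{Acc}(\alpha))\cup(\mathrm{Acc}(\alpha)\cap\mathrm{Con}(\beta)),\qquad\mathrm{Acc}(\alpha\beta)=\mathrm{Acc}(\alpha)\cap\mathrm{Acc}(\beta).\tag2$$

In particular, $\mathrm{Con}(\alpha\beta)\subseteq\mathrm{Con}(\alpha)$.

**Lemma 3.3.**

1. If $\alpha$ is $v$-transparent, then $T_v(\alpha\beta)=T_v(\beta)$.
2. Suppose $\alpha$ is not $v$-transparent, and $v=\top$ or $\top\in\mathrm{Con}(\beta)$. Then $\alpha\beta$ is not $v$-transparent, and
$$T_v(\alpha\beta)=\{(a,\alpha'\beta)\mid(a,\alpha')\in T_v(\alpha),\ \top\in\mathrm{Con}(\alpha'\beta)\}.$$

*Proof.* The first part follows from (1) and (2) by induction on $\beta$.

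For the second part, note that the hypothesis on $\beta$ is inherited by its prefixes. Suppose the formula holds for a prefix $\beta_0$. We claim that $\alpha\beta_0$ is not $v$-transparent.

Assume $v\in\mathrm{Acc}(\alpha\beta_0)$. Then $v\in\mathrm{Acc}(\alpha)$, so $T_v(\alpha)$ contains some $(a,\alpha')$. Moreover $\top\in\mathrm{Con}(\beta_0)$, either by hypothesis or because $v=\top\in\mathrm{Acc}(\beta_0)$. By (2) we get $\top\in\mathrm{Con}(\alpha'\beta_0)$, so $T_v(\alpha\beta_0)\neq\emptyset$. This proves the claim. The second case of (1) now gives the formula for the next prefix. ∎

Call a letter *idle* if it is $\top$-transparent. Taking $v=\top$ in the lemma gives the following.

**Corollary 3.4.** A word is $\top$-transparent if and only if all its letters are idle. If $u$ consists of idle letters and $q$ is a letter that is not idle, then every element of $T_\top(uq\beta)$ has the form $(a,\pi\beta)$ with $\pi\in\mathcal R$.

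Every reachable state other than the root is consistent under $\top$, so all its transitions are steps under $\top$. Thus only idle letters are ever skipped, whatever the signal is. This is the consequence of the reset property that will let us avoid internal steps.

**Definition 3.5.** Let $\top\in\mathrm{Con}(\alpha\beta)$. The state $\alpha\beta$ is an *exit at $\beta$* if $\alpha$ is $v$-transparent for all $v\in\mathrm{Con}(\alpha\beta)$.

**Lemma 3.6.** Let $C=\mathrm{Con}(\alpha\beta)$ contain $\top$.

1. If $\alpha\beta$ is an exit at $\beta$, then its transitions are given by $\bigcap_{v\in C}T_v(\beta)$, and it is accepting if and only if $C\subseteq\mathrm{Acc}(\beta)$.
2. Otherwise, each of its transitions has the form $\alpha\beta\xrightarrow a\alpha'\beta$, with $(a,\alpha')\in T_v(\alpha)$ for some $v$.

*Proof.* The first part follows from Lemma 3.3(1) and (2).

For the second part, if $\alpha$ is not $\top$-transparent, apply Lemma 3.3(2) with $v=\top$. If it is, then $\top\in\mathrm{Con}(\beta)$ by (2). In that case apply Lemma 3.3(2) to some $v\in C$ for which $\alpha$ is not $v$-transparent. ∎

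In the second case, $\beta$ can still influence which transitions exist, because the steps under different valuations must agree. Only finitely much information about $\beta$ is involved.

**Lemma 3.7.** There is a congruence $\equiv$ of finite index on $\mathcal Q^*$ with the following properties.

1. Equivalent words have the same $\mathrm{Con}$ and $\mathrm{Acc}$, and are $v$-transparent for the same $v$.
2. For fixed $v,a,\alpha,\alpha'$, the truth of $(a,\alpha'\beta)\in T_v(\alpha\beta)$ depends only on the class $[\beta]$.
3. For fixed $v,a,\beta$ and fixed $\alpha'$ with $|\alpha'|\le L$, its truth depends only on $[\alpha]$.

*Proof.* The *profile* of $\alpha$ consists of $\mathrm{Con}(\alpha)$, $\mathrm{Acc}(\alpha)$ and, for every $v$:

- the steps $(a,\alpha')\in T_v(\alpha)$ with $|\alpha'|\le2L$;
- the set of truth values of "$\top\in\mathrm{Acc}(\alpha')$", as $(a,\alpha')$ ranges over all of $T_v(\alpha)$.

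There are finitely many profiles. A step $(a,\alpha')$ survives appending a letter $q$ if and only if $\top\notin\mathrm{Acc}(\alpha')$ or $\top\in\mathrm{Con}(q)$. So by (1) and (2), the profile of $\alpha q$ is determined by $q$ and the profile of $\alpha$.

Let $\beta\equiv\beta'$ if two conditions hold. First, the words have the same first $L$ letters, where a shorter word is equivalent only to itself. Second, $\gamma\beta$ and $\gamma\beta'$ have the same profile for all $\gamma$. This is a congruence. It has finite index because the second condition only compares the maps that $\beta$ and $\beta'$ induce on profiles. Property 1 is immediate.

Let $\beta_0$ consist of the first $L$ letters of $\beta$, or of all of $\beta$ if it is shorter. Then

$$(a,\alpha'\beta)\in T_v(\alpha\beta)\iff(a,\alpha'\beta_0)\in T_v(\alpha\beta_0)\ \text{ and }\ \top\in\mathrm{Con}(\alpha'\beta).$$

To see this, append the remaining letters one by one. The target in question is longer than $L$, so it cannot arise from the first case of (1). Property 2 now follows from (2). Property 3 follows because $|\alpha'\beta_0|\le2L$. ∎

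## 4. The correspondence

We first translate automata into specifications. Example 3.2 suggests coding the states by pairwise incomparable signals. The code must also allow a single proposition to recognise the final states.

**Lemma 4.1.** Let an automaton have at most $N(k)$ states. Then there are propositions $U$ and $C_s$, one for each state $s$, such that:

- $\top\in C_s$ and $|C_s|\ge2$;
- $C_s\subseteq C_t$ only if $s=t$;
- $C_s\subseteq U$ if and only if $s$ is final.

*Proof.* For $k=0$ there is nothing to prove. For $k=1$, take $C_s=V$, and $U=V$ or $U=\emptyset$.

Let $k\ge2$, $h=2^{k-1}-1$ and $m=\binom{2h}h$, so that $N(k)=m+1$. The set $W=V\setminus\{\top\}$ has $2h+1$ elements. Its number of $h$-element subsets is $m\frac{2h+1}{h+1}\ge\frac32m\ge m+1$.

Let there be $f$ final and $g$ non-final states. It suffices to find $U_0\subseteq W$ such that at least $f$ of these subsets are contained in $U_0$ and at least $g$ are not. Adding $\top$ to the chosen subsets and to $U_0$ then gives the $C_s$ and $U$.

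If $f=0$, take $U_0=\emptyset$. If $g=0$, take $U_0=W$. Otherwise $f,g\le m$, and there are two cases.

- If $g\le m/2$, take $|U_0|=2h$. Then $m$ subsets lie inside $U_0$ and at least $m/2$ do not.
- If $g>m/2$, then $f\le m/2$, since $m$ is even. Take $|U_0|=2h-1$. Then $m/2$ subsets lie inside $U_0$ and at least $m$ do not. ∎

**Theorem 4.2.** Every pushdown automaton with at most $N(k)$ states is bisimilar to a specification with $k$ propositional variables.

*Proof.* Take $U$ and the $C_s$ from Lemma 4.1. For every transition $\theta=(s\xrightarrow{a[d/y_1\cdots y_n]}t)$, introduce an identifier $Y_\theta=C_t\blacktriangle\mathbf 1$. Let $p_\theta$ be the word $Y_\theta X_{y_1}\cdots X_{y_n}$, followed by $X_\epsilon$ if $d=\epsilon$. For every $v\in V$, introduce an identifier $Z_v=\mathbf 0$. For $d\in\mathcal D\cup\{\epsilon\}$, define

$$X_d=(U:\to\mathbf 1)+\sum_{\theta=(s\xrightarrow{a[d/y]}t)}C_s:\to a.p_\theta+\sum_{v\in V}\{v\}:\to\tau.Z_v .$$

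The initial identifier is defined as $C_\uparrow\blacktriangle p$, where $p$ is the right-hand side of $X_\epsilon$.

Relate the two roots. Also relate $(s,x_1\cdots x_n)$ to every word $e=Y_\theta X_{x_1}\cdots X_{x_n}X_\epsilon$ in which $\theta$ has target $s$. We check that this is a bisimulation.

Every $X_d$ has $\mathrm{Con}(X_d)=V$ and $\mathrm{Acc}(X_d)=U$. Hence $\mathrm{Con}(e)=C_s$, and $e$ is accepting if and only if $C_s\subseteq U$, that is, if and only if $s$ is final.

Write $e=Y_\theta X_d\beta$ and let $v\in C_s$. Then $Y_\theta$ is $v$-transparent. The letter $X_d$ is not, because of its last sum. By Lemma 3.3, $T_v(e)$ consists of:

- the step $(\tau,Z_v\beta)$;
- the steps $(a,p_{\theta'}\beta)$, for the transitions $\theta'=(s'\xrightarrow{a[d/y]}t)$ with $v\in C_{s'}$.

Now intersect over $v\in C_s$. The steps to $Z_v\beta$ disappear, as $|C_s|\ge2$. Different transitions $\theta'$ give different targets, so the step of $\theta'$ remains if and only if $C_s\subseteq C_{s'}$, that is, $s'=s$. These are exactly the transitions of the related configuration. The computation for the root is the same. ∎

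The summands $\tau.Z_v$ never yield a transition. They prevent a stack symbol from being skipped when the automaton halts on it in a final state.

For the converse, the difficulty is that one transition may skip arbitrarily many letters. By Corollary 3.4 all of them are idle, so we can merge them into a neighbouring stack symbol when they are pushed. We also use the standard device of storing in each stack symbol finite information about the stack below it.

**Theorem 4.3.** Every specification with $k$ propositional variables is bisimilar to a pushdown automaton with at most $2^{2^k}$ states.

*Proof.* The states of the automaton are the pairs $(C,b)$ with $\top\in C\subseteq V$ and $b$ a truth value. Such a state is final if $b$ is true. There are $2^{2^k-1}\cdot2$ of them.

Let $e$ be a word with $\top\in\mathrm{Con}(e)$. Write it uniquely as

$$e=u\beta,\qquad\beta=q_1w_1\cdots q_mw_m,$$

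where the $q_i$ are the letters that are not idle. Let $\beta_i$ be the part of $\beta$ after $q_iw_i$. We represent $e$ by a configuration $\hat e$. Its state is $(\mathrm{Con}(e),\text{“$e$ is accepting”})$. If $e$ is an exit at $\beta$, its stack is

$$(q_1,[w_1],[\beta_1])\cdots(q_m,[w_m],[\beta_m])\,\bot .$$

If $e$ is not an exit at $\beta$, there is one more symbol $([u],[\beta])$ on top. By Lemma 3.7 the data alphabet is finite.

We show that the transitions $e\xrightarrow ae'$ correspond to replacements of the top symbol that turn $\hat e$ into $\hat e'$. We also show that these replacements depend only on the state and the top symbol of $\hat e$. We then take them as the transitions of the automaton.

*Case 1: $e$ is an exit at $\beta$.* If $m=0$, the top symbol is $\bot$ and $e$ has no transitions. Otherwise, by Corollary 3.4, every transition has the form $e\xrightarrow a\pi w_1\beta_1$ with $\pi\in\mathcal R$. By Lemma 3.6(1), this transition exists if and only if

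$$(a,\pi w_1\beta_1)\in T_v(q_1w_1\beta_1)\quad\text{for all }v\in\mathrm{Con}(e).$$

By Lemma 3.7(2), this depends only on $a$, $\pi$, the state and the top symbol.

The word $\beta_1$ is empty or starts with a letter that is not idle. So the stack symbols representing it occur unchanged in $\hat e'$. The symbols above them, if any, and the new state are determined by $\pi$, $[w_1]$ and $[\beta_1]$. This uses Lemma 3.7(1) and the fact that $\equiv$ is a congruence.

*Case 2: $e$ is not an exit at $\beta$.* By Lemma 3.6(2), every transition has the form $u\beta\xrightarrow au'\beta$. By Corollary 3.4, we also have $u'\beta=\pi w_1\beta_1$ for some $\pi\in\mathcal R$, so $|u'|<L$. By Lemma 3.7, the classes $[u]$ and $[\beta]$ determine which of these finitely many pairs $(a,u')$ give transitions.

The stack symbols representing $\beta$ are unchanged. The symbols above them and the new state are determined by $u'$ and $[\beta]$.

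Finally, let the initial state be $(V,\text{“the root is accepting”})$. For every transition from the root to a word $e'$, add a transition from the initial state on the empty stack that produces $\hat e'$. As $\bot$ is never removed, these transitions can only be used in the first step. The pairs $(e,\hat e)$, together with the pair of roots, form a bisimulation. ∎

## 5. The bounds are optimal

All our lower bounds use one observation. The top of a stack cannot measure a long finite path by itself, so control must soon pass to the part below. For an automaton, call every configuration $(s,\beta)$ an *exit at $\beta$*.

**Lemma 5.1.** For every specification and every pushdown automaton there is a number $B\ge1$ with the following property. For every reachable state $e$ there is a word $\beta$ such that:

1. every successor of $e$ (for an automaton, its stack) ends in $\beta$;
2. if $e_0$ is a successor of $e$ that has no infinite path with labels in a set $I$, then every path $e_0\to\cdots\to e_B$ with labels in $I$ has an exit at $\beta$ among $e_0,\dots,e_{B-1}$.

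*Proof.* Consider a specification. By Corollary 3.4 we can choose $\beta$ so that every successor of $e$ is $\pi\beta$ for some $\pi\in\mathcal R$. For the root, take $\beta$ empty.

Define a graph on the words $\alpha$ with $\top\in\mathrm{Con}(\alpha\beta)$. It has an edge $\alpha\xrightarrow a\alpha'$ if $\alpha\beta$ is not an exit at $\beta$ and $\alpha\beta\xrightarrow a\alpha'\beta$. By Lemma 3.6(2), this graph is finitely branching, and every path from $\pi\beta$ follows it until it meets an exit at $\beta$. By Lemma 3.7, the graph depends only on $[\beta]$.

If $\pi\beta$ has no infinite $I$-labelled path, then neither has $\pi$ in this graph. By König's lemma, the $I$-labelled paths from $\pi$ then have bounded length. There are finitely many triples $(\pi,[\beta],I)$, so we can take $B$ larger than all these bounds.

For an automaton, let $\beta$ be the stack of $e$ without its top symbol, or empty if that stack is empty. The successors of $e$ are of the form $(t,\pi\beta)$, with $(t,\pi)$ from a finite set. Apply the same argument to the graph of configurations $(t,\pi)$, keeping only the transitions from nonempty stacks. ∎

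**Theorem 5.2.** For every $k\ge0$ there is a pushdown automaton with $N(k)+1$ states that is not bisimilar to any specification with $k$ propositional variables.

*Proof.* First let $k\ge1$ and $n=N(k)+1$. Take states $1,\dots,n$, with $1$ initial and all but $n$ final. The transitions are

$$1\xrightarrow{a[\epsilon/\#]}1,\qquad1\xrightarrow{a[\#/\#d]}1,\qquad1\xrightarrow{g[\#/\epsilon]}i,\qquad i\xrightarrow{f_i[d/\epsilon]}i\qquad(1\le i\le n).$$

Suppose a bisimilar specification exists. Take $B$ from Lemma 5.1, a reachable state $e\sim(1,\#d^B)$, and the associated word $\beta$.

For each $i$, some successor of $e$ is bisimilar to $(i,d^B)$. Following its $f_i$-steps, we find an exit $e_i$ at $\beta$ that is bisimilar to $(i,d^j)$ for some $j\ge1$. So $e_i$ can perform $f_i$ and no other action.

Put $C_i=\mathrm{Con}(e_i)$. If $C_j\subseteq C_i$, then by Lemma 3.6(1) every transition of $e_i$ is a transition of $e_j$, so $i=j$. Hence the $C_i$ form an antichain of sets containing $\top$. For $k=1$ this is already impossible, since $n=2$.

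For $k\ge2$, the same lemma gives $C_i\subseteq\mathrm{Acc}(\beta)$ for $i<n$, and $C_n\not\subseteq\mathrm{Acc}(\beta)$. So $\mathrm{Acc}(\beta)$ contains $\top$ and differs from $V$. The sets $C_i\setminus\{\top\}$ with $i<n$ therefore form an antichain in a set of at most $2^k-2$ elements. By Sperner's theorem [Spe28], an antichain of subsets of an $l$-element set has at most $\binom l{\lfloor l/2\rfloor}$ members. So $n-1\le N(k)-1$, a contradiction.

Now let $k=0$. Take one state $s$, which is final, with transitions labelled

$$a[\epsilon/d],\qquad a[d/dd],\qquad b[d/\epsilon],\qquad c[d/\#].$$

Suppose a bisimilar specification exists, and apply Lemma 5.1 to a reachable state $e\sim(s,d^{B+1})$. The $b$-steps lead to an exit at $\beta$ that has a transition. So $\beta$ contains a letter that is not idle.

A $c$-successor of $e$ ends in $\beta$, is accepting, and has no transitions. Since $V=\{\top\}$, it is $\top$-transparent. This contradicts Corollary 3.4. ∎

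The case $k=0$ shows that the one-state theorem of [BCL23, Section 6] does not hold as stated. A one-state automaton may need a signal, and by Theorem 4.2 one variable is enough.

**Theorem 5.3.** For every $k\ge0$ there is a specification with $k$ propositional variables such that every bisimilar pushdown automaton has at least $2^{2^k}$ states.

*Proof.* Let $C$ range over the $2^{2^k-1}$ subsets of $V$ that contain $\top$. Take the initial identifier $S$ and the equations

$$S=a.(H;\mathbf 1)+a.(H;\mathbf 0),\qquad H=a.(H;D)+\sum_Cg.(C\blacktriangle\mathbf 1),\qquad D=\mathbf 1+\sum_CC:\to f_C.(C\blacktriangle\mathbf 1).$$

For $z\in\{\mathbf 0,\mathbf 1\}$, put $e(C,j,z)=(C\blacktriangle\mathbf 1)D^jz$. This state is accepting if and only if $z=\mathbf 1$. It has no transitions if $j=0$. For $j\ge1$, its transitions are

$$e(C,j,z)\xrightarrow{f_{C'}}e(C',j-1,z)\qquad\text{for }C'\supseteq C.$$

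So for $j\ge1$ its enabled actions determine $C$.

Take a bisimilar automaton and its number $B$, and fix $z$. The word $HD^Bz$ is reachable, and has a $g$-step to every $e(C,B,z)$. Apply Lemma 5.1 to a reachable configuration bisimilar to $HD^Bz$. For each $C$ we obtain an exit $(s_C,\beta)\sim e(C,j,z)$ with $j\ge1$.

These exits have the same stack and are pairwise non-bisimilar, so the states $s_C$ are distinct. They are all final if $z=\mathbf 1$, and all non-final if $z=\mathbf 0$. So the automaton has at least $2\cdot2^{2^k-1}$ states. ∎

In particular, no construction with two states can prove the converse direction once $k\ge1$.

## 6. The role of the reset property

The general rules of [BCL23] have an *effect function* as a parameter. They are obtained from those of Section 3 by replacing $\top$, in the two clauses for $a$-steps under $v$, by a valuation $\mathit{effect}(a,v)$. Corollary 3.4 then no longer controls which letters are skipped, and the correspondence fails. Our example adapts the classical kind of deterministic language that cannot be recognised in real time (see [HH72]).

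**Proposition 6.1.** There are an effect function and a specification with one propositional variable that is not bisimilar to any pushdown automaton.

*Proof.* Let the actions $a$ and $d$ make the variable $P$ true, and let $b$ and $c$ make it false. Take the initial identifier $S$ and the equations

$$\begin{aligned}S&=a.(S;X)+b.T,&X&=P:\to a.(P\blacktriangle\mathbf 1),\\ T&=b.(T;Y)+c.(\neg P\blacktriangle\mathbf 1)+d.(P\blacktriangle\mathbf 1),\qquad&Y&=(P:\to\mathbf 1)+(\neg P:\to b.(\neg P\blacktriangle\mathbf 1)).\end{aligned}$$

The process graph is deterministic, and the trace $a^mb^{n+1}$ leads to $TY^nX^m$. From there, the maximal trace starting with $c$ is $cb^n$. The maximal trace starting with $d$ is $da^m$, since all letters $Y$ are skipped when $P$ holds.

Suppose a bisimilar automaton exists. Fix $m$ and a path of it labelled $a^mbbb\cdots$. The configurations reached after $a^mb^{n+1}$ are pairwise non-bisimilar, so their stack heights tend to infinity. Hence there are infinitely many positions after which the stack never gets lower.

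Among these positions, choose two with different heights and with the same state $s$ and top symbol $x$. Then $(s,x)$ reaches $(s,xy)$ by $b$-steps, for some nonempty $y$, without emptying the stack.

There are finitely many pairs $(s,x)$, so the same pair arises for two numbers $m<m'$. Use the same $y$ for both, and repeat the loop $m+2$ times. We obtain configurations $(s,xy^{m+2}z)$ and $(s,xy^{m+2}z')$, reached by traces in $a^mb^+$ and $a^{m'}b^+$ respectively.

These configurations have the same traces of length $m+2$, since they agree on the state and on the top $m+3$ symbols. But by determinism of the specified graph, only the second has the trace $da^{m+1}$. ∎

In the calculus TSVP of [CM26], a state carries at most one attribute, and conditions are evaluated for that attribute alone. With two attributes in the place of $P$ and $\neg P$, the equations above define the same graph in TSVP. So the correspondence proved there cannot be strengthened to strong bisimilarity by any construction.

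## 7. The least number of signals

We now ask how many states, or variables, a given pushdown process needs. We reduce from boundedness of counter machines with resets.

Several ingredients are known. The simulation with a budget is that of [DFS98, DJS99, May03]. Coding a counter by a pair of terms, and testing it by Defender's forcing [JS08], comes from the lower bounds for bisimilarity in [Jan14, ZYLX20]. That illegal runs can be made to lower a dimension was used for polynomial programs in [HOPW18]. What we add is a construction in which this dimension is the number of states.

It helps to view the states of an automaton as registers holding finite processes, as in the first-order grammars of [Jan14]. *Terms* $E$ and *tree terms* $F$ over variables $z_1,\dots,z_n$ are given by

$$E::=z_j\mid F,\qquad F::=\textstyle\sum_ia_i.E_i,$$

where the sum is finite and the empty sum is $\mathbf 0$. Substituting terms in a tree term gives a tree term. Closed terms denote finite acyclic graphs without accepting states, and substitution respects bisimilarity.

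**Definition 7.1.** A *scheme of rank $n$* is a finite rooted directed graph with the following data:

- an $n$-tuple of closed tree terms, the initial contents of the registers;
- a tree term $G_\nu$ for every node $\nu$;
- for every edge $o$, an action $a_o$ and an *update* $U_o$, which is either the identity or an $n$-tuple of tree terms.

For a path $\gamma$ from the root, the register contents $\rho(\gamma)$ are defined from the initial contents by $\rho(\gamma o)=U_o(\rho(\gamma))$.

The process graph of the scheme has a state $H(\gamma)$ for every such path, and its root is given by the empty path. If $\gamma$ ends in $\nu$, then $H(\gamma)$ has the transitions of $G_\nu(\rho(\gamma))$. It also has a transition $H(\gamma)\xrightarrow{a_o}H(\gamma o)$ for every edge $o$ leaving $\nu$. No state is accepting.

**Lemma 7.2.** From a scheme of rank $n\ge1$ one can compute a bisimilar pushdown automaton with $n$ states.

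*Proof.* Take states $1,\dots,n$, none of them final. Let $\bar\gamma$ list the edges of $\gamma$ whose update is not the identity, last edge first, followed by $\bot$. We use three kinds of configuration:

- $(j,\bar\gamma)$ represents $\rho_j(\gamma)$;
- $(1,\langle F\rangle\bar\gamma)$ represents $F(\rho(\gamma))$, for each tree subterm $F$ occurring in the scheme;
- $(1,\langle\nu\rangle\bar\gamma)$ represents $H(\gamma)$, where $\gamma$ ends in $\nu$.

In state $j$ with top symbol $o$, there is a transition for each summand $a.E$ of the $j$th component of $U_o$. It performs $a$ and pops $o$. If $E=z_i$, it enters state $i$. Otherwise it pushes $\langle E\rangle$ and enters state $1$.

The symbols $\langle F\rangle$ and $\langle\nu\rangle$ are treated in the same way, using the summands of $F$ and $G_\nu$. So is $\bot$, using the summands of the $j$th initial term, except that $\bot$ stays on the stack.

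An edge $o$ from $\nu$ to $\nu'$ gives an $a_o$-transition replacing $\langle\nu\rangle$ by $\langle\nu'\rangle o$, or by $\langle\nu'\rangle$ if $U_o$ is the identity. The initial configuration $(1,\epsilon)$ is given the same successors as $(1,\langle\nu_0\rangle\bot)$, where $\nu_0$ is the root. The representation is then a bisimulation. ∎

Let $K$ be a deterministic machine with two counters, started at location $l_0$ with both counters zero. Call $K$ *bounded* if its counters are bounded along its run. Boundedness is undecidable. Indeed, halting is undecidable [Min67], an unbounded machine does not halt, and a bounded one can be simulated until it halts or repeats a configuration.

We build a graph $R_K$ with root $l_0$. Its nodes are the locations of $K$, two nodes $\mathit{collect}$ and $\mathit{end}$, and intermediate nodes. Its edges carry operations $\mathrm{inc}_i$, $\mathrm{dec}_i$, $\mathrm{res}_i$ (for $i=1,2,3$) or $\mathrm{split}$. Below, an arrow with several operations stands for a chain of edges through fresh nodes.

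- If $K$ at $l$ increments counter $i$ and goes to $l'$, add $l\xrightarrow{\mathrm{dec}_3\,\mathrm{inc}_i}l'$.
- If $K$ at $l$ goes to $l'$ when counter $i$ is zero, and otherwise decrements it and goes to $l''$, add $l\xrightarrow{\mathrm{res}_i}l'$ and $l\xrightarrow{\mathrm{dec}_i\,\mathrm{inc}_3}l''$.
- For every location $l$, add $l\xrightarrow{\mathrm{res}_3}\mathit{collect}$.
- Add $\mathit{collect}\xrightarrow{\mathrm{dec}_i\,\mathrm{inc}_3}\mathit{collect}$ for $i=1,2$, and $\mathit{collect}\xrightarrow{\mathrm{res}_1\,\mathrm{res}_2\,\mathrm{inc}_3}l_0$.
- Add $l_0\xrightarrow{\mathrm{split}}\mathit{end}$ and $\mathit{end}\xrightarrow{\mathrm{dec}_3}\mathit{end}$.

A path from the root determines integers $x_1,x_2,x_3$, initially zero. The operations $\mathrm{inc}_i$ and $\mathrm{dec}_i$ change $x_i$ by one, $\mathrm{res}_i$ sets it to zero, and $\mathrm{split}$ changes nothing. The path is *legal* if it never performs $\mathrm{dec}_i$ when $x_i=0$.

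**Lemma 7.3.** If $K$ is bounded, then $x_1,x_2,x_3$ are uniformly bounded on legal paths. If $K$ is unbounded, then for every $t$ some legal path ends in $\mathrm{split}\ \mathrm{dec}_3^{\,t}$.

*Proof.* Cut a legal path into rounds, each ending with the chain from $\mathit{collect}$ to $l_0$, except possibly the last. A round starts with counters $(0,0,m)$ for some $m$. The sum of the counters stays at most $m$ until the closing $\mathrm{inc}_3$, since every other increment directly follows a decrement.

Suppose a round ends with sum $m+1$. Then none of its resets changed a counter. So it followed the run of $K$ up to a configuration with $x_3=0$ and $x_1+x_2=m$. Hence, if the sum of the counters of $K$ never exceeds $b$, no legal path has a sum above $b+1$.

If $K$ is unbounded, then from $(0,0,m)$ we can follow its run until $x_1+x_2=m$ for the first time. We can then complete the round with $(0,0,m+1)$. So $l_0$ is legally reached with $x_3=t$ for every $t$. ∎

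Fix $r\ge2$. We turn $R_K$ into a scheme of rank $r+4$, with registers $Y_0,\dots,Y_3,F_1,\dots,F_r$. Every edge has its own action, and $G_\nu=\sum_jg.F_j$ for every node. Initially $F_1=f.\mathbf 0$, and all other registers are $\mathbf 0$. Writing $f^n$ for $n$ prefixes $f$, the update for an operation $o$ is

$$Y_i'=\begin{cases}f^3.Y_i&\text{if }o=\mathrm{inc}_i,\\ f.Y_i&\text{if }o=\mathrm{dec}_i,\\ f^2.Y_0&\text{if }o=\mathrm{res}_i,\\ f^2.Y_i&\text{otherwise,}\end{cases}
\qquad
F_j'=\begin{cases}a.(b.F_j+c.Y_i)+\sum_{h\ne j}a.(b.F_h+c.Y_0)&\text{if }o=\mathrm{dec}_i,\\ d_j.F_1+\sum_{h\ne j}d_h.F_2&\text{if }o=\mathrm{split},\\ f.F_j&\text{otherwise.}\end{cases}$$

The last case of the first definition always applies to $Y_0$.

**Lemma 7.4.** After any path, there is an $\ell$ with $Y_0=f^\ell.\mathbf 0$ and $Y_i=f^{\ell+x_i}.\mathbf 0$ for $i=1,2,3$. Moreover:

1. if the path is illegal, all $F_j$ are bisimilar;
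2. if it is legal and does not contain $\mathrm{split}$, then $F_1\not\sim F_2\sim\cdots\sim F_r$;
3. if it is legal and contains $\mathrm{split}$, the $F_j$ are pairwise non-bisimilar.

*Proof.* We use induction on the path. The claim about the $Y_i$ is immediate, and it shows that $Y_i\sim Y_0$ if and only if $x_i=0$.

Consider $\mathrm{dec}_i$. If $x_i=0$, all $F_j'$ are bisimilar to $\sum_ha.(b.F_h+c.Y_0)$. If $x_i\ne0$, then $F_j'\sim F_h'$ if and only if $F_j\sim F_h$. In one direction, the unique summands containing $c.Y_i$ must match each other. In the other direction, exchange the summands with indices $j$ and $h$.

Consider $\mathrm{split}$. If $F_1\sim F_2$, all $F_j'$ are bisimilar. Otherwise, the $d_j$-successor distinguishes $F_j'$ from every other $F_h'$.

The remaining operations preserve which of the $F_j$ are bisimilar. A path contains $\mathrm{split}$ at most once, so the three claims follow. ∎

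**Theorem 7.5.** From a two-counter machine $K$ and a number $r\ge2$ one can compute a pushdown automaton $M$ such that:

1. if $K$ is bounded, then $M$ is bisimilar to a pushdown automaton with five states;
2. if $K$ is unbounded, then every pushdown automaton bisimilar to $M$ has at least $r$ states.

*Proof.* Let $M$ be the automaton that Lemma 7.2 gives for the scheme above.

*Part 1.* We construct a bisimilar scheme of rank five. To each path $\gamma$ we assign a *status* and a five-tuple $\sigma(\gamma)$ of closed terms.

- If $\gamma$ is illegal, its status is its last node, marked as illegal. The tuple is $(Y_0,Y_1,Y_2,Y_3,F_1)$, evaluated after $\gamma$.
- If $\gamma$ is legal and does not contain $\mathrm{split}$, its status is its last node together with $(x_1,x_2,x_3)$. The tuple is $(Y_0,F_1,F_2,\mathbf 0,\mathbf 0)$, evaluated after $\gamma$.
- If $\gamma=\gamma_0\,\mathrm{split}\ \mathrm{dec}_3^{\,t}$ is legal, its status is that of $\gamma_0$ together with $t$. The tuple is $\sigma(\gamma_0)$.

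By Lemma 7.3 there are finitely many statuses; in the third case, $t$ is at most the value of $x_3$ after $\gamma_0$. The status of $\gamma o$ is determined by $o$ and the status of $\gamma$.

For every status there is an $(r+4)$-tuple $\Theta$ of terms over five variables such that

$$\rho(\gamma)\sim\Theta(\sigma(\gamma))$$

holds componentwise for all paths $\gamma$ of that status. In the first two cases this is Lemma 7.4, using $Y_i=f^{x_i}.Y_0$ in the second. In the third case, compose the tuple for $\gamma_0$ with the updates of $\mathrm{split}\ \mathrm{dec}_3^{\,t}$.

The new scheme has the statuses as nodes, and $\sigma$ of the empty path as initial contents. A status with last node $\nu$ and tuple $\Theta$ carries the tree term $G_\nu(\Theta)$. For every edge $o$ leaving $\nu$, it has an edge with the same action to the next status.

If the next status is of the third kind, the update is the identity. Otherwise, the update consists of those components of $U_o(\Theta)$ that the definition of $\sigma$ selects, padded with $\mathbf 0$. These are tree terms.

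By induction, the registers of the new scheme after $\gamma$ are bisimilar to $\sigma(\gamma)$. So the two schemes are bisimilar, and Lemma 7.2 gives an automaton with five states.

*Part 2.* Take an automaton bisimilar to $M$, and its number $B$ from Lemma 5.1. By Lemma 7.3 there is a legal path $\gamma=\gamma_0\,\mathrm{split}\ \mathrm{dec}_3^{\,B}$. Write $F_j^t$ and $Y_3^t$ for the register contents after the first $t$ of these final decrements. For each $j$ there is a path

$$H(\gamma)\xrightarrow gF_j^B\xrightarrow ab.F_j^{B-1}+c.Y_3^{B-1}\xrightarrow bF_j^{B-1}\xrightarrow a\cdots\xrightarrow bF_j^0 .$$

Apply Lemma 5.1, with $I=\{a,b\}$, to a reachable configuration bisimilar to $H(\gamma)$. For each $j$ we obtain an exit $(s_j,\beta)$ that is bisimilar to a state after $H(\gamma)$ on the $j$th path. The word $\beta$ is the same for all $j$.

Suppose $s_j=s_h$. Then a state on the $j$th path is bisimilar to one on the $h$th path. For each of these states, the length of its longest $\{a,b\}$-labelled path equals its distance from the end of the displayed path. So the two states are at the same position.

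Passing to their $b$-successors if necessary, we get $F_j^t\sim F_h^t$ for some $t$. By Lemma 7.4(3), $j=h$. Hence the automaton has at least $r$ states. ∎

**Corollary 7.6.**

1. For every fixed $n\ge5$, it is undecidable whether a pushdown automaton is bisimilar to one with at most $n$ states.
2. For every fixed $k\ge3$, it is undecidable whether a pushdown automaton is bisimilar to a specification with $k$ propositional variables.
3. Let $\mu(M)$ be the least number of states, or the least number of variables, with which the process of $M$ can be defined. There is no function $h:\mathbb N\to\mathbb N$ for which some algorithm, given $M$, always returns a number between $\mu(M)$ and $h(\mu(M))$.

*Proof.* Given $m$, apply Theorem 7.5 with $r>2^{2^m}$. If $K$ is bounded, five states suffice. So do three variables, by Theorem 4.2, as $5\le N(3)$. If $K$ is unbounded, more than $m$ states are needed. By Theorem 4.3, more than $m$ variables are needed too.

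For the three parts, take $m=n$, $m=k$ and $m=\max_{i\le5}h(i)$, respectively. In each case, an algorithm would decide boundedness. ∎

## 8. Conclusion

The equivalence of pushdown automata and context-free grammars holds modulo strong bisimilarity in the calculus of Baeten, Carissimo and Luttik. The reset property is what makes it hold: it ensures that only idle letters are skipped, and these can be merged when they are pushed. Without it, and also in TSVP, there are specifications that no pushdown automaton matches step by step.

> With the reset property, $k$ propositional variables define all processes of pushdown automata with $N(k)$ states, and only processes of pushdown automata with $2^{2^k}$ states. Both numbers are optimal. The least number of variables, or of states, that a given pushdown process needs is not computable.

The exact bounds cover every $k$, but the undecidability results do not. We leave open whether definability is decidable for at most four states, or for at most two variables. Our reduction is unlikely to reach these cases, since boundedness is decidable for nets with only two resettable places [DJS99]. The most interesting remaining case is $k=0$: can one decide whether a pushdown process needs signals at all?

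## References

[BB97] J. C. M. Baeten and J. A. Bergstra. Process algebra with propositional signals. *Theoretical Computer Science* 177, 1997.

[BCL23] J. C. M. Baeten, C. Carissimo and B. Luttik. Pushdown automata and context-free grammars in bisimulation semantics. *Logical Methods in Computer Science* 19(1):15, 2023. arXiv:2203.01713.

[BL24] J. C. M. Baeten and B. Luttik. Sequential value passing yields a Kleene theorem for processes. In *Logics and Type Systems in Theory and Practice*, Springer, 2024.

[CM26] E. Costa Martins. The theory of sequential value passing. arXiv:2612.01335, 2026.

[DFS98] C. Dufourd, A. Finkel and Ph. Schnoebelen. Reset nets between decidability and undecidability. *ICALP 1998*, LNCS 1443.

[DJS99] C. Dufourd, P. Jančar and Ph. Schnoebelen. Boundedness of reset P/T nets. *ICALP 1999*, LNCS 1644.

[HH72] M. A. Harrison and I. M. Havel. Real-time strict deterministic languages. *SIAM Journal on Computing* 1, 1972.

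[HH73] M. A. Harrison and I. M. Havel. Strict deterministic grammars. *Journal of Computer and System Sciences* 7, 1973.

[HOPW18] E. Hrushovski, J. Ouaknine, A. Pouly and J. Worrell. Polynomial invariants for affine programs. *LICS 2018*.

[Jan14] P. Jančar. Equivalences of pushdown systems are hard. *FoSSaCS 2014*.

[Jan20] P. Jančar. Deciding semantic finiteness of pushdown processes and first-order grammars w.r.t. bisimulation equivalence. *Journal of Computer and System Sciences* 109, 2020. arXiv:1305.0516.

[JS08] P. Jančar and J. Srba. Undecidability of bisimilarity by Defender's forcing. *Journal of the ACM* 55, 2008.

[May03] R. Mayr. Undecidable problems in unreliable computations. *Theoretical Computer Science* 297, 2003.

[Min67] M. L. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

[Sén05] G. Sénizergues. The bisimulation problem for equational graphs of finite out-degree. *SIAM Journal on Computing* 34, 2005.

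[Spe28] E. Sperner. Ein Satz über Untermengen einer endlichen Menge. *Mathematische Zeitschrift* 27, 1928.

[ZYLX20] W. Zhang, Q. Yin, H. Long and X. Xu. Bisimulation equivalence of pushdown automata is Ackermann-complete. *ICALP 2020*, LIPIcs 168.
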